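# Leading Terms of $N$th-Order Integrals for Superintegrable Systems Separating in Cartesian Coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamiltonians in the Euclidean plane with potential $V_1(x)+V_2(y)$ and a polynomial integral of arbitrary order $N$ are studied. In classical mechanics the leading terms of all integrals are determined exactly. This gives the doubly exotic potentials of every order $N$, and shows that for them the angular momentum $L_z$ enters a leading term with power at most $N/3$. The bound is sharp. In particular, the infinite doubly exotic family with leading term $L_z^{N-4}p_1^2p_2^2$, conjectured by Yurduşen, Escobar-Ruiz and Palma y Meza Montoya, stops at $N=6$. The same bound is proved in quantum mechanics, where the only exceptions involve Darboux transforms of Smorodinsky–Winternitz potentials.

## 1 Introduction

A Hamiltonian with two degrees of freedom is superintegrable when it has three independent integrals of motion. The planar systems with quadratic integrals were found by Friš, Mandrosov, Smorodinsky, Uhlíř and Winternitz [3]; see [4] for a review. For separable systems
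$$\mathcal H=H_1+H_2,\qquad H_1=\tfrac12p_1^2+V_1(x),\quad H_2=\tfrac12p_2^2+V_2(y),\tag{1.1}$$
higher-order integrals have mostly been classified one order at a time, from $N=3$ [5] to $N=5$ [1, 6].

Several constructions work at any order. They use ladder functions [8], Heisenberg-type symmetries [9], or addition theorems for angle variables [11]. Marquette, Sajedi and Winternitz [10] observed that all the known systems (1.1) come from one-dimensional algebras. The determining equations for general $N$ are given in [7], and Marquette and Parr [12] recast their compatibility conditions with only the potential and constants as unknowns.

Every direct search begins by choosing the leading term of the integral. The known general restriction on this choice is a linear compatibility condition (LCC). For doubly exotic potentials it vanishes identically, and it allows powers of $L_z=xp_2-yp_1$ up to $N-4$. The extreme case is
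$$\mathcal Y_N=L_z^{N-4}p_1^2p_2^2+\text{lower order terms}.\tag{1.2}$$
Yurduşen, Escobar-Ruiz and Palma y Meza Montoya [1] listed the classical doubly exotic potentials with $N=5$. They conjectured that (1.2) defines a doubly exotic system for every $N\ge5$. The quantum analogue was proposed by Escobar-Ruiz, Linares and Winternitz [2].

The purpose of this article is to find out which leading terms actually occur. We prove the following.

- Classically, the leading terms of all integrals form one of three explicit algebras (Theorem 1). This extends the list of [1] from $N=5$ to every $N$.
- For doubly exotic potentials the power of $L_z$ is at most $N/3$ (Theorem 2). The conjecture of [1] fails for every $N\ge7$ (Theorem 3).
- The bound also holds in quantum mechanics, outside an explicit class of Darboux transforms (Theorem 4).

The one-dimensional building blocks are those of [8–11]. To control leading terms we must show that they produce all integrals, and then account for every cancellation between their products.

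The paper is organized as follows. Section 2 reduces the problem to one dimension, and Section 3 treats the classical one-dimensional problem. The algebras of integrals are computed in Section 4. Sections 5 and 6 deal with doubly exotic potentials, and Section 7 with the quantum case. Section 8 contains the conclusions.

## 2 Polynomial integrals of order $N$

### 2.1 General form

Our results are local. Potentials and coefficients are holomorphic in small discs, which we shrink when convenient, and constants are complex. This covers real analytic potentials.

The *leading term* of an integral $\mathcal Y$ of order $N$ is its homogeneous part of degree $N$ in the momenta. It has the form [7]
$$W_N=\sum_kL_z^k\,A_k(p_1,p_2),\qquad \deg A_k=N-k.\tag{2.1}$$
Let $\kappa(\mathcal Y)$ be the largest $k$ with $A_k\ne0$. We write $F\sim W$ if the leading term of $F$ is a nonzero constant multiple of $W$.

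A one-dimensional potential is of *Smorodinsky–Winternitz (SW) type* if, after a translation, it equals
$$\alpha x^2+\beta x^{-2}+\gamma\qquad\text{or}\qquad\alpha x+\gamma .$$
These potentials solve the linear equations for quadratic integrals, so they are not exotic. We call a classical potential *doubly exotic* if neither $V_1$ nor $V_2$ is of SW type. Section 5 shows that the LCC then vanishes identically for every integral, as required in [1].

### 2.2 Reduction to one dimension

Classically, put $D_i=\{\,\cdot\,,H_i\}$, so that $D_1=p_1\partial_x-V_1'\partial_{p_1}$. In quantum mechanics $D_i$ is the commutator with $H_i$. Let $\mathcal A_1$ be the algebra of those polynomials in $p_1$, with coefficients depending on $x$, that lie in a finite-dimensional $D_1$-invariant space. Define $\mathcal A_2$ in the same way.

**Lemma 1.** *In classical and in quantum mechanics, every polynomial integral belongs to $\mathcal A_1\otimes\mathcal A_2$.*

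*Proof.* Write $\mathcal Y=\sum_jY_j(x,y,p_2)p_1^j$. The coefficient of $p_1^{j+1}$ in $(D_1+D_2)\mathcal Y=0$ expresses $\partial_xY_j$ through the $Y_l$ with $l>j$. It uses only $D_2$, $\partial_x$ and multiplication by functions of $x$. These operations, and integration in $x$, preserve finite sums of products $f(x)g(y,p_2)$. Descending induction gives a finite sum $\mathcal Y=\sum_iF_i(x,p_1)G_i(y,p_2)$.

Take the $F_i$ linearly independent, and likewise the $G_i$. Then $\sum (D_1F_i)G_i=-\sum F_iD_2G_i$ shows that both spans are invariant. ∎

In the same way, the coefficients of a basis of an invariant space are found by successive integrations. Hence $\mathcal A_i$ does not change when the disc is shrunk.

If $K=f(x)p_1^b+\dots\in\mathcal A_1$, the coefficient of $p_1^{b+j}$ in $D_1^jK$ is a nonzero multiple of $f^{(j)}$. The orders of the $D_1^jK$ are bounded, so $f$ is a polynomial. It is constant if $K$ is an eigenvector of $D_1$.

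### 2.3 Bases without cancellation

Let $\mathcal R=\mathbb C[H_1,H_2]$, or $\mathbb C[H]$ in one dimension. Suppose the leading terms of a basis of an $\mathcal R$-module are independent over $\mathbb C[p_1^2,p_2^2]$, respectively $\mathbb C[p^2]$. Then they cannot cancel in any $\mathcal R$-linear combination. They therefore form a basis of the span of all leading terms. We shall construct such bases.

**Lemma 2.** *Let an algebra have the basis $1,Z^j,Z^{*j}$ $(j\ge1)$ over $\mathcal R$, where $Z\mathcal R=\mathcal RZ$, $Z^*\mathcal R=\mathcal RZ^*$ and $ZZ^*,Z^*Z\in\mathcal R$. Put $S=Z-Z^*$ and $C=Z+Z^*-G$ with $G\in\mathcal R$. Then $\{S^kC^\varepsilon\}$ and $\{C^kS^\varepsilon\}$, with $k\ge0$ and $\varepsilon\in\{0,1\}$, are also bases.*

*Proof.* In either family there are two products of $j\geq1$ factors. Modulo lower powers they equal $Z^j\pm Z^{*j}$. ∎

## 3 The classical one-dimensional problem

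We drop the index and assume that $V$ is not constant. The reflection $p\to-p$ anticommutes with $D$.

First, $\ker D=\mathbb C[H]$. Indeed, an even element is $h(x,H)$, and $Dh=p\,\partial_xh$. An odd element $K$ of the kernel therefore has $K^2=Q(H)$. Setting $p=0$ gives $Q(V(x))=0$, so $K=0$.

Thus, if $\mathcal A\ne\mathbb C[H]$, at least one of the equations
$$DK=\lambda K\quad(\lambda\ne0),\qquad\qquad DT=P(H)\ne0\tag{3.1}$$
has a nonzero solution. We speak of *ladder type* and *Heisenberg type*.

Put $w_e=\sqrt{2(e-V)}$. The functions $V^l$ and $w_e^{-1-2l}$, with $l\ge0$ and $e\in\mathbb C$, are linearly independent, as their singularities in the variable $V$ show.

### 3.1 Ladder type

We use a classical version of the dressing chain [13]; compare [14]. Let $K$ be a monic ladder function of order $m$, and put $K^*=(-1)^mK(x,-p)$. Then $DK^*=-\lambda K^*$, so $KK^*$ is a polynomial in $H$. It is thus a product of factors
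$$2(H-e)=(p+w_e)(p-w_e).$$
After removing from $K$ all its factors $H-e$, we get
$$K=\prod_e\big(p+\operatorname{sgn}(n_e)w_e\big)^{|n_e|},\qquad n_e\in\mathbb Z,\qquad m=\sum_e|n_e| .$$
We call such a $K$ *reduced*. Since $D(p\pm w_e)=\pm w_e'\,(p\pm w_e)$, the equation $DK=\lambda K$ is equivalent to
$$\sum_en_e\sqrt{2(e-V)}=\lambda(x-x_0).\tag{3.2}$$

The function $dx/dV=-\lambda^{-1}\sum n_e/w_e$ determines the ratios $n_e/\lambda$. Hence the eigenvalues of $D$ form a cyclic group, whose generators correspond to coprime $n_e$. For $j\geq1$ the eigenspaces of $j\lambda$ and $-j\lambda$ are $\mathbb C[H]K^j$ and $\mathbb C[H]K^{*j}$.

### 3.2 Heisenberg type

Take $P$ monic of least degree $d$, with roots $e$ of multiplicities $d_e$. We may take $T=p\,h(x,H)$ odd. Its order is $2d+2r-1$ for some $r\ge0$. We claim that
$$x=\sum_{l=0}^ra_lV^l+\sum_e\sum_{l=1}^{d_e}c_{e,l}(e-V)^{\frac12-l},\qquad c_{e,d_e}\ne0,\quad a_r\ne0\ \text{ if }r\geq1.\tag{3.3}$$

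Use $v=V$ as the coordinate, with $x=X(v)$. Then $DT=P$ reads
$$2(E-v)\partial_vh-h=P(E)X'(v).$$
For $h=\sum_j h_j(v)(E-v)^j$ this gives
$$2h_{j-1}'-(2j+1)h_j=P^{(j)}(v)X'/j!,\qquad h_{-1}=0 .$$
So the condition $h_{d+r}=0$ is a linear ODE of order $d+r$ for $X'$. On the other hand,
$$D\Big(-l\int_0^p(H-\tfrac12q^2)^{l-1}dq\Big)=(V^l)',\qquad D\Big(\frac{p}{2(H-e)w_e}\Big)=\Big(\frac1{w_e}\Big)'.$$
Multiply these identities, and the $e$-derivatives of the second, by $P(H)$. They show that each of the $d+r$ nonconstant terms of (3.3) gives a solution of the ODE. This proves the form (3.3), and also its converse.

The odd solution $t=T/P(H)$ of $Dt=1$ is unique, so it is the corresponding combination of the functions above. Its poles and its order give the two inequalities in (3.3).

The expressions for $dx/dV$ from (3.2) and (3.3) are linearly independent. Hence the two types exclude each other. It follows that $D$ is locally nilpotent on $\mathcal A$ for Heisenberg type. For ladder type $D$ is diagonalizable. Indeed, if $(D-\lambda)K'=K\ne0$ and $DK=\lambda K$, then $T=K^*K'$ would solve the second equation in (3.1).

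We need two more facts for Heisenberg type. First, $M=2\int h(x,H)\,dx$, integrated at fixed $H$, satisfies
$$DM=2T,\qquad T^2=P(H)M+R(H).\tag{3.4}$$
Adding a polynomial in $H$ to $M$, we arrange that $\deg R<d$.

Second, expand $t$ in descending powers of $s=\sqrt{2H}=p+V/p+\cdots$. At fixed $s$ we have $\partial_xt=1/p=s^{-1}+O(s^{-3})$. Therefore
$$t=\varphi(s)+\frac{x-x_0}{p}+O(p^{-3}).\tag{3.5}$$
Here $\varphi$ is an odd polynomial with constant coefficients. It has degree $2r-1$, and it is zero if $r=0$.

Finally, solving (3.2) with $m\le2$, and (3.3) with $d+r=1$, gives exactly the nonconstant SW potentials.

## 4 Algebras of integrals and their leading terms

An integral $\mathcal Y\notin\mathcal R$ has $D_1\mathcal Y\ne0$, so it is functionally independent of $H_1$ and $H_2$. Superintegrability means that such an integral exists.

**Theorem 1.** *Let $V_1,V_2$ be nonconstant. The classical system (1.1) is superintegrable if and only if, up to exchanging $x$ and $y$, one of the following holds.*

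**(L)** *Both potentials satisfy (3.2) with the same $\lambda$, and the integers $n_e$ of the two equations together have no common factor. Let $m$ and $n$ be the two sums $\sum|n_e|$.*

**(H)** *Both potentials satisfy (3.3), with $r_1\ge r_2$. If $r_2=0$, put $n=2d_2$, and put $m=2d_1+2r_1-1$ for $r_1\ge1$ and $m=2d_1$ for $r_1=0$.*

*Place the origin at the point $(x_0,y_0)$ given by (3.2) or (3.5). Then the leading terms of all integrals span a free $\mathbb C[p_1^2,p_2^2]$-module with the following basis, where $k\ge0$ and $\varepsilon,\delta\in\{0,1\}$.*

| Type | Condition | Basis | Least order of a third integral |
|---|---|---|---|
| I | $m,n$ not both even | $(L_zp_1^{m-1}p_2^{n-1})^k\,(p_1^mp_2^n)^\varepsilon$ | $m+n-1$ |
| II | $m,n$ even | $(L_z^2p_1^{m-2}p_2^{n-2})^k\,(L_zp_1^{m-1}p_2^{n-1})^\varepsilon$ | $m+n-2$ |
| III | (H) with $r_2\ge1$ | $(L_z\mu^2\ell\,p_1^{2r_1-2}p_2^{2r_2-2})^k\,(\mu p_1^{2r_1-1}p_2^{2r_2-1})^\delta\,(\mu\ell)^\varepsilon$ | $2(d_1+d_2+r_1)-1$ |

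*Here $\mu=p_1^{2d_1}p_2^{2d_2}$ and $\ell=p_1^{2r_1-1}+\beta p_2^{2r_1-1}$, with a constant $\beta$ that is nonzero exactly when $r_1=r_2$.*

We prove this in the rest of the section. Let $\mathcal Y\in\mathcal A_1\otimes\mathcal A_2$ be an integral. If $D_1$ is diagonalizable and $D_2$ is locally nilpotent, or conversely, then $(D_1+D_2)\mathcal Y=0$ forces $D_1\mathcal Y=D_2\mathcal Y=0$. The same is true if some $\mathcal A_i=\mathbb C[H_i]$. So in a superintegrable system both potentials are of the same type.

### 4.1 Case (L)

A third integral exists exactly when the two groups of eigenvalues intersect nontrivially. Let $\lambda$ generate the intersection; this is the coprimality condition. Let $K_1,K_2$ be the reduced ladder functions for $\lambda$, and put $Z=K_1K_2^*$ and $Z^*=K_1^*K_2$. By Section 3.1, the elements $1,Z^j,Z^{*j}$ form an $\mathcal R$-basis of the integrals.

Since $K_1=p_1^m+\lambda xp_1^{m-1}+\cdots$, we have
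$$Z-Z^*\sim L_zp_1^{m-1}p_2^{n-1},\qquad Z+Z^*\sim p_1^mp_2^n .$$
If $m,n$ are not both even, the basis $S^kC^\varepsilon$ of Lemma 2 with $G=0$ has independent leading terms. This is type I.

Let $m,n$ be even. By (3.2), the coefficient of $p_1^{m-2}$ in $K_1$ is $\frac12\lambda^2x^2+mV_1+\text{const}$. So for a polynomial $G_1$,
$$K_1=G_1(H_1)+\lambda xp_1^{m-1}+\tfrac12\lambda^2x^2p_1^{m-2}+O(p_1^{m-3}),$$
and similarly for $K_2$. It follows that
$$C=Z+Z^*-2G_1G_2\sim L_z^2p_1^{m-2}p_2^{n-2}.$$
The leading terms of the $C^kS^\varepsilon$ have distinct degrees in $L_z$. This is type II.

### 4.2 Case (H): a basis

Put $\Pi=P_1(H_1)P_2(H_2)$ and
$$I=P_2T_1-P_1T_2,\qquad J=P_2M_1+P_1M_2-2T_1T_2 .$$
These are integrals, with $D_1I=\Pi$ and $D_1J=2I$. For $\nu=2k+\varepsilon$, the Leibniz rule gives $D_1^\nu(J^kI^\varepsilon)=\nu!\,\Pi^{k+\varepsilon}$. Hence the products $J^kI^\varepsilon$ are independent over $\mathcal R$. We show that they span the integrals.

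If $\mathcal Y$ is an integral with $D_1^{\nu+1}\mathcal Y=0$, then $D_1^\nu\mathcal Y\in\mathcal R$. Induction on $\nu$ shows that $\mathcal Y$ times some power of $\Pi$ lies in the span. It remains to remove the linear factors of this power one at a time. By symmetry, it suffices to treat a relation
$$(H_1-e)\mathcal Y'=\sum c_{k\varepsilon}(H_1,H_2)J^kI^\varepsilon,\qquad P_1(e)=0 .$$

On the two sheets $p_1=\pm w_e$ of $H_1=e$ we have $D_1T_1=0$. So $T_1=\pm\gamma$ is constant there. Moreover $\gamma\neq0$, since otherwise $H_1-e$ would divide $T_1$, against the minimality of $d_1$.

On these sheets $I=\pm\gamma P_2$ and $D_2J=\mp2\gamma P_2\ne0$. Applying powers of $D_2$ to the relation gives
$$c_{k0}(e,H_2)\pm\gamma P_2\,c_{k1}(e,H_2)=0$$
for all $k$ and both signs. Thus $H_1-e$ divides every $c_{k\varepsilon}$, and $\mathcal Y'$ lies in the span.

### 4.3 Case (H): leading terms

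By (3.5), $t_1-t_2=\varphi_1-\varphi_2+\theta$, where $\theta\sim L_z/(p_1p_2)$. By (3.4),
$$I=\Pi(t_1-t_2),\qquad J=\Pi\big((t_1-t_2)^2-\rho\big),$$
where $\rho=R_1/P_1^2+R_2/P_2^2$ has order at most $-4$. Since $\varphi_i^2\in\mathcal R$, we may replace $J$ in the basis by
$$\tilde J=J-\Pi(\varphi_1^2+\varphi_2^2)=\Pi\big(-2\varphi_1\varphi_2+2(\varphi_1-\varphi_2)\theta+\theta^2-\rho\big).$$

If $r_1=r_2=0$, then $I$ and $\tilde J$ have the leading terms of $\Pi\theta$ and $\Pi\theta^2$. This is type II.

If $r_1>r_2=0$, they have the leading terms of $\Pi\varphi_1$ and $2\Pi\varphi_1\theta$. This is type I.

If $r_2\ge1$, then $I\sim\mu\ell$ and $\tilde J\sim\mu p_1^{2r_1-1}p_2^{2r_2-1}$. One more cancellation occurs:
$$F=\tilde J^2-4\Pi^2\varphi_1^2\varphi_2^2=(\tilde J+2\Pi\varphi_1\varphi_2)(\tilde J-2\Pi\varphi_1\varphi_2)\sim L_z\mu^2\ell\,p_1^{2r_1-2}p_2^{2r_2-2}.$$
Since $F-\tilde J^2\in\mathcal R$, the products $F^k\tilde J^\delta I^\varepsilon$ form a basis. Their leading terms are independent. Indeed, the degree in $L_z$ separates the values of $k$. After the common factor is removed, the parity of the total degree separates $\varepsilon$, and then the parity in $p_1$ separates $\delta$. This is type III, and Theorem 1 is proved. ∎

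## 5 Doubly exotic potentials

### 5.1 The power of the angular momentum

**Theorem 2.** *Let $V_1,V_2$ be nonconstant, and let $\mathcal Y$ be a classical integral with leading term (2.1). If $V_i$ is not of SW type, then $p_i^k$ divides $A_k$ for every $k$. For a doubly exotic potential, therefore,*
$$\kappa(\mathcal Y)\le N/3 .$$
*Equality is attained whenever $6$ divides $N$.*

*Proof.* We may assume that the system is superintegrable. A translation adds a linear form in $p_1,p_2$ to $L_z$, and so preserves the divisibility property. Products preserve it too. It is thus enough to check the generators in Theorem 1 that contain $L_z$.

If $V_1$ is not of SW type, then $m\ge3$ in type I, $m\ge4$ in type II, and $d_1+r_1\ge2$ in type III. In each case these generators are divisible by $p_1^2$ and are at most quadratic in $L_z$. The same holds for $V_2$.

For a doubly exotic potential we obtain $N-k=\deg A_k\ge2k$ whenever $A_k\neq0$. Equality holds for the powers of $L_z^2p_1^2p_2^2$, which occur in type II with $m=n=4$. ∎

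The same inspection shows that every leading term of a doubly exotic system is a combination of $p_1^N$, $p_2^N$ and a multiple of $p_1^2p_2^2$. These are the leading terms for which the LCC vanishes identically [1, 2].

### 5.2 The conjectured family

**Theorem 3.** *Let $N\ge7$ and let $V_1,V_2$ be nonconstant. A classical integral (1.2) exists if and only if*
$$V=\alpha(x^2+y^2)+\frac{\beta_1}{x^2}+\frac{\beta_2}{y^2}+\gamma,$$
*with $\beta_1=\beta_2=0$ when $N$ is odd. In particular, no doubly exotic potential admits it.*

*Proof.* Put $k=N-4\ge3$. Write $L_z=\hat L+c$, where $\hat L$ is the angular momentum about $(x_0,y_0)$ and $c$ is linear in the momenta. The bases in Theorem 1 are homogeneous in $\hat L$. Hence both $\hat L^kp_1^2p_2^2$ and $\hat L^{k-1}c\,p_1^2p_2^2$ lie in the module of leading terms.

Consider the first of these terms.

- In type I it requires $k(m-1)\le2$ and $k(n-1)\le2$. So $m=n=1$.
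- In type II, an odd $k$ would give odd powers of $p_1$. For even $k\geq4$ we need $\frac k2(m-2)\le2$ and $\frac k2(n-2)\le2$. So $m=n=2$.
- In type III, $\ell^k$ would divide $p_1^2p_2^2$, which is impossible.

In the two remaining cases every coefficient of a power of $\hat L$ has even degree, so $c=0$. Equations (3.2) and (3.3) now give the stated potentials.

Conversely, these potentials have an integral with leading term $L_z^2$, and $L_z$ itself is an integral if $\beta_1=\beta_2=0$. A suitable power of it, multiplied by $4H_1H_2$, has the form (1.2). ∎

The conjecture in [1] was motivated by computations for $N=6,7$. Theorem 1 confirms that doubly exotic systems (1.2) exist for $N=6$, and Theorem 3 excludes them for $N=7$. We make no claim about the differential equation proposed there, viewed only as a necessary condition.

## 6 Lowest order cases

By Section 3, the potential (3.2) is not of SW type exactly when $\sum|n_e|\ge3\gcd(n_e)$. The potential (3.3) is not of SW type exactly when $d+r\ge2$. With these conditions, the last column of Theorem 1 lists all doubly exotic potentials whose lowest third integral has a given order $N$. That integral is always at most quadratic in $L_z$.

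Up to exchanging $x$ and $y$, the first cases are as follows.

| $N$ | (L): $(m,n)$ | (H): $(d_1,r_1;d_2,r_2)$ |
|---|---|---|
| 3 | none | $(0,2;0,2)$ |
| 4 | none | none |
| 5 | $(3,3)$ | $(1,2;0,2)$, $(1,1;1,1)$, $(0,2;1,1)$, $(0,3;0,3)$, $(0,3;0,2)$ |
| 6 | $(3,4)$, $(4,4)$ | $(0,2;2,0)$, $(1,1;2,0)$, $(2,0;2,0)$ |
| 7 | $(3,5)$ | all with $d_1+d_2+r_1=4$, $r_1\ge r_2\ge1$, $d_i+r_i\ge2$ |

The rows $N=3,4$ agree with [1]. The six families for $N=5$ contain, in this order, the systems $Q_1,Q_5,Q_6,Q_7,Q_8,Q_9$ of [1].

For $N=6$ the leading term $L_z^2p_1^2p_2^2$ belongs to the families $(4,4)$ and $(2,0;2,0)$. The other three families have the leading term $L_zp_1^2p_2^3$.

## 7 The quantum case

We rescale a one-dimensional Hamiltonian to $H=\partial^2-u$, and put $D=[H,\cdot\,]$ and $S_E=\ker(H-E)$. For an operator $K$ of order $m$, let $K^*$ be $(-1)^m$ times its formal adjoint. An operator that vanishes on $S_e$ is divisible on the right by $H-e$.

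Call $K=f(x)\partial^b+\dots\in\mathcal A$ *balanced* if $\deg f\le b$.

### 7.1 Darboux transformations

For $0\neq\psi\in S_e$ put $a=\partial-\psi'/\psi$, so that $H-e=a^*a$. The Darboux transform is $\tilde H=aa^*+e$, and $aH=\tilde Ha$. The *class* of $H$ consists of the operators reached by finitely many such steps. Each step is reversible.

The map $K\mapsto aKa^*$ is injective and intertwines $D$ and $\tilde D$. Therefore the following are the same throughout a class:

- the group $\Lambda$ of eigenvalues of $D$ on $\mathcal A$;
- the existence of a commuting operator of odd order;
- the existence of an unbalanced element, since $aK^3a^*$ is unbalanced when $K$ is.

If $K\psi\in\mathbb C\psi$, then $aK=\tilde Ka$ for a unique operator $\tilde K$. The map $K\mapsto\tilde K$ preserves sums, products and orders. Put
$$U_\psi=\{\chi:(H-e)\chi\in\mathbb C\psi\}.$$
The operator $a$ identifies $U_\psi/\mathbb C\psi$ with $\tilde S_e$, and $S_E$ with $\tilde S_E$ for $E\ne e$. In particular,
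$$KU_\psi\subset\mathbb C\psi\quad\Longrightarrow\quad\tilde K\text{ is divisible on the right by }\tilde H-e.\tag{7.1}$$

**Proposition.** *The algebra $\mathcal A$ contains an unbalanced element if and only if the class of $H$ contains an SW potential.*

For operators of order zero, conditions of this kind go back to Duistermaat and Grünbaum [19].

If $u$ is of SW type, then $x$ or $x^2$ lies in $\mathcal A$. This proves one direction. For the other, we find in each class a member that is of SW type or has only balanced elements. There are three cases. The reductions are versions of transference [15], of the cyclic shift of a dressing chain [13], and of Schlesinger transformations [16].

### 7.2 A commuting operator of odd order

Operators commuting with $H$ have constant leading coefficients. Suppose one has odd order. Choose the member of the class and a monic commuting $K$ of least odd order $2g+1$. Then $\ker D=\mathbb C[H]\oplus\mathbb C[H]K$. Completing the square, we may assume that $K^2=Q(H)$ with $\deg Q=2g+1$.

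The polynomial $Q$ has simple roots. Suppose that $e$ is a multiple root. On $S_e$ the operator $K$ is nilpotent, and it is nonzero by minimality. Let $\psi$ span its kernel there. Then $KU_\psi\subset S_e$ and $K^2U_\psi=0$, so $KU_\psi\subset\mathbb C\psi$. By (7.1) this contradicts minimality.

Next, $\Lambda=0$. If $DJ=\lambda J\neq0$, then $J^*J$, $JJ^*$ and $J^*KJ$ lie in $\ker D$, and
$$(J^*KJ)^2=(J^*J)^2\,Q(H+\lambda).$$
So $Q(E+\lambda)$ is a square in the field $\mathbb C(E,\sqrt Q)$. This forces $Q(E+\lambda)=Q(E)$, which is impossible.

If $g=0$, then $u$ is constant. Let $g\ge1$, and let $J=f\partial^b+\cdots\in\mathcal A$. Choose $\nu$ with $c=D^\nu J\ne0$ and $Dc=0$. By Section 2.2, $\nu\ge\deg f$.

Denote left and right multiplication by the indices $L$ and $R$. From $(K_L+K_R)(K_L-K_R)=Q(H_L)-Q(H_R)$ we get
$$(K_L+K_R)^\nu c'=Q'(H)^\nu c,\qquad c'=(K_L-K_R)^\nu J .$$
The map $K_L+K_R$ is injective and commutes with $D$. Hence $Dc'=0$ and $(2K)^\nu c'=Q'(H)^\nu c$. Since $Q$ and $Q'$ are coprime, $K^\nu$ divides $c$. Thus $3\nu\le\operatorname{ord}c\le b+\nu$, and $J$ is balanced.

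From now on $\ker D=\mathbb C[H]$.

### 7.3 Ladder operators

Suppose $0\ne\lambda\in\Lambda$. Choose the member of the class and a monic $K$ with $DK=\lambda K$ of least order $m$. Then $K^*K=Q(H)$ with $\deg Q=m$. By minimality, neither $K$ nor $K^*$ vanishes on any $S_E$. So $K:S_E\to S_{E+\lambda}$ has rank one if $Q(E)=0$, and is invertible otherwise.

*Moving the roots.* Let $Q=(E-e)Q_1$, and take $0\neq\psi\in S_e$ with $K\psi=0$. Write $K=K'a$. Then $\tilde K=aK'$, $K'^*K'=Q_1(\tilde H)$ and $HK'=K'(\tilde H+\lambda)$. Hence
$$\tilde K^*\tilde K=K'^*(H-e)K'=Q_1(\tilde H)(\tilde H+\lambda-e).$$
One root has moved from $e$ to $e-\lambda$. Repeating this, we arrange that roots congruent modulo $\lambda\mathbb Z$ are equal.

Now at most one factor of $K^j$ is singular on a given $S_E$. So $K^j$ never vanishes on $S_E$, and neither does $K^{*j}$. For a root $e$ and $l\geq1$, the operator $K^{2l}$ has rank one on $S_{e-l\lambda}$.

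*The eigenspaces.* If $J_1,J_2$ are eigenvectors of $D$ with the same eigenvalue, the identity $J_1(J_1^*J_2)=(J_1J_1^*)J_2$ gives
$$J_1f_1(H)=J_2f_2(H)\tag{7.2}$$
with coprime polynomials $f_1,f_2$. If $J_1$ is $K^j$ or $K^{*j}$, then $f_2$ has no roots. So the eigenspaces for $\pm j\lambda$ are $K^j\mathbb C[H]$ and $K^{*j}\mathbb C[H]$.

Let $J$ be an eigenvector with eigenvalue $\lambda'$. It is invertible on all but finitely many $S_E$. Apply (7.2) to $JK^{2l}$ and $K^{2l}J$, and restrict to $S_{e-l\lambda}$ with $l$ large. Both maps are nonzero there, so they have the same rank. Thus $K^{2l}$ has rank one on $S_{e+\lambda'-l\lambda}$, and $e+\lambda'$ is congruent to a root of $Q$.

It follows that $\Lambda/\lambda\mathbb Z$ is finite, so $\Lambda$ is cyclic. We may therefore assume from the start that $\lambda$ generates $\Lambda$.

*No Jordan blocks.* If $D$ were not diagonalizable, there would be a $T$ with $DT=P(H)\ne0$, as in Section 3.2. Put $j=2l$ and $E=e-l\lambda$, with $l$ so large that $P(E)P(E+j\lambda)\ne0$. The operator
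$$TK^jP(H)-K^jTP(H+j\lambda)$$
lies in the eigenspace for $j\lambda$, so it equals $K^jf(H)$.

Let $U$ be the kernel of $K^j$ in $\bigcup_\nu\ker(H-E)^\nu$. It is nonzero, finite-dimensional and $H$-invariant. Since $P(H+j\lambda)$ is invertible on $U$, the last identity gives $TU\subset U$. Taking the trace of $[H,T]=P(H)$ on $U$ yields $P(E)=0$, a contradiction.

*Leading terms.* We have shown that $1,K^j,K^{*j}$ is a basis of $\mathcal A$, so Lemma 2 applies. After a translation, $K=\partial^m+\frac\lambda2x\partial^{m-1}+\cdots$, and $S=K-K^*\sim xp^{m-1}$.

For odd $m$, take $C=K+K^*\sim p^m$ and the basis $S^kC^\varepsilon$. For even $m$, take $C=K+K^*-2H^{m/2}$ and the basis $C^kS^\varepsilon$. In the even case $C$ has order at most $m-2$, and $D^2C=\lambda^2(K+K^*)$. So $C\sim q(x)p^{m-2}$ with $\deg q=2$.

In both cases the leading terms of the basis are independent. For $m\ge3$ they are balanced, so all of $\mathcal A$ is balanced.

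For $m=1$, the relation $K^*K=H-e$ shows that $u$ is quadratic. For $m=2$ we have $S=\lambda(x\partial+\frac12)$, and $C$ is a function. The relations $DC=\lambda S$ and $DS=\lambda(2H+C)$ give $xu'+2u=\frac14\lambda^2x^2+\text{const}$. In both cases $u$ is of SW type.

### 7.4 The locally nilpotent case

Let $\Lambda=0$. If $\mathcal A=\mathbb C[H]$, there is nothing to prove. Otherwise choose the member of the class and a $T$ with $DT=P(H)$, where $P$ is monic of least degree.

For polynomials $h=\sum h_j(x)E^j$ and $g=\sum g_j(x)E^j$, write $\langle h,g\rangle=\sum_j(h_j\partial+g_j)H^j$. Acting on $S_E$, one finds
$$D\langle h,g\rangle=\langle h''+2g',\ 2(u+E)h'+u'h+g''\rangle .$$
So, after subtracting a polynomial in $H$, we have $T=\langle h,-\frac12h'\rangle$ with
$$2(u+E)h'+u'h-\tfrac12h'''=P(E).\tag{7.3}$$
Put $M=\langle\partial_Eh,\ \int h\,dx-\frac12\partial_Eh'\rangle$. Then, for some polynomial $R$,
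$$DM=2T+P'(H),\qquad T^2=MP(H)+R(H),\qquad[T,M]=MP'(H)+R'(H).\tag{7.4}$$
The first relation follows from the $E$-derivative of (7.3). The second holds because $D(T^2-MP)=0$. The third follows by commuting the second with $T$.

We claim that, for a suitable member of the class, the $M^kT^\varepsilon$ form a $\mathbb C[H]$-basis of $\mathcal A$. We have $D^{2k+\varepsilon}(M^kT^\varepsilon)=(2k+\varepsilon)!\,P^{k+\varepsilon}$. As in Section 4.2, it therefore suffices to prove the following for each root $e$ of $P$:

$(\ast)$ *the restrictions of the operators $M^kT^\varepsilon$ to $S_e$ are linearly independent.*

The operator $T$ preserves $S_e$. Its restriction $T_e$ is traceless by the form of $T$, and nonzero by minimality. Put $\Delta=H-e$. For $\chi\in\ker\Delta^{\nu+1}$, the commutation relations give
$$\Delta^\nu T\chi=\big(T_e+\nu P'(e)\big)\Delta^\nu\chi,\qquad \Delta^{\nu+1}M\chi=(\nu+1)\big(2T_e+(\nu+1)P'(e)\big)\Delta^\nu\chi.\tag{7.5}$$

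Suppose that $2T_e+\nu P'(e)$ is invertible for all $\nu\ge1$. Then $\Delta^kM^k$ is invertible on $S_e$, while $\Delta^kM^j$ vanishes there for $j<k$. Since $1$ and $T_e$ are independent, $(\ast)$ follows. Two situations remain.

*A simple root.* Suppose $T_e\psi=\gamma\psi$ with $2\gamma=-\nu P'(e)$ and $\nu\geq1$. Transform with $\psi$. By (7.5), the eigenvalues of $\tilde T$ on $\tilde S_e$ are $-\gamma$ and $\gamma+P'(e)$. Their difference is $\pm(\nu-1)P'(e)$. After $\nu$ such steps the difference is zero, and the invertibility condition holds. These steps change neither $P$ nor the conjugacy class of $T$ at the other roots. So we may assume the condition at all simple roots.

*A multiple root with $T_e$ nilpotent.* Let $\psi$ span $\ker T_e$. By (7.4), $R(e)=0$. If also $R'(e)=0$, then $T^2U_\psi=0$, while $TU_\psi\subset S_e$ by (7.5). Then $TU_\psi\subset\mathbb C\psi$, and (7.1) contradicts the minimality of $\deg P$. So $R'(e)\ne0$.

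Define a filtration by
$$\mathcal F_{2\nu}=\ker\Delta^\nu,\qquad\mathcal F_{2\nu+1}=\{\chi:\Delta^\nu\chi\in\mathbb C\psi\}.$$
By (7.5), $T$ lowers the index by one and $M$ raises it by one, while $\Delta$ lowers it by two. On the associated graded space, (7.4) becomes $[T,M]=R'(e)$. There $T^kM^k\psi=k!\,R'(e)^k\psi\ne0$, so the functions $M^k\psi$ are independent.

Now let $f_0(M)+f_1(M)T$ vanish on $S_e$. Applying it to $\psi$ gives $f_0=0$. Applying it to $\chi\in S_e$ with $T\chi=\psi$ gives $f_1=0$. This proves $(\ast)$ and the claim.

Finally, let $h_s(x)E^s$ be the top term of $h$. By (7.3), $\deg h_s\le1$, and
$$T\sim h_s\,p^{2s+1},\qquad M\sim\Big(\int h_s\,dx\Big)p^{2s}.$$
The leading terms of the $M^kT^\varepsilon$ are distinguished by their degree in $x$ and their parity in $p$, so they are independent. For $s\ge1$ they are balanced. For $s=0$, equation (7.3) gives $u'=\text{const}$ or, after a translation, $xu'+2u=\text{const}$. Then $u$ is of SW type. The Proposition is proved. ∎

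### 7.5 Results

**Theorem 4.** *Let $\mathcal Y$ be a quantum integral of (1.1) with leading term (2.1). If $V_i$ is not obtained from an SW potential by finitely many Darboux transformations, then $p_i^k$ divides $A_k$ for all $k$. Consequently:*

1. *If neither potential is obtained in this way, then $\kappa(\mathcal Y)\le N/3$.*
2. *If $\mathcal Y$ has the form (1.2) with $N\ge7$, then both potentials are obtained in this way.*

*Proof.* Take $i=1$. Choose vector space bases of $\mathcal A_1$ and $\mathcal A_2$ with linearly independent leading terms. By Lemma 1, $W_N$ is a combination of products of these leading terms. By the Proposition, the exponent of $x$ in each monomial of $W_N$ is at most that of $p_1$. At $y=0$ we have $W_N=\sum_kx^kp_2^kA_k$, which gives the divisibility. The two consequences follow at once. ∎

The constant $1/3$ is again sharp. Take a fourth-order ladder operator $K$ such that no two of the four roots of $Q$ differ by an element of $\mathbb Q\lambda$. Such operators come from dressing chains of period four, which are solved by the fifth Painlevé transcendent [13, 20]. Here $\ker D=\mathbb C[H]$ by Section 7.2. Since $Q$ has simple roots, $K$ and $K^*$ vanish on no $S_E$, which is the only use of minimality in Section 7.3. That section gives $\Lambda=\lambda\mathbb Z$ and shows that $\mathcal A$ is balanced, so the class contains no SW potential. The integral $K_1K_2^*+K_1^*K_2-2H_1^2H_2^2$ has $N=6$ and $\kappa=2$.

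The exceptions in Theorem 4 do occur. Apply one Darboux step in each coordinate of the isotropic oscillator. This gives Mielnik's potentials [17], and dressing the oscillator integrals as in [18] gives
$$\mathcal Y_N=a_1a_2\,L_z^{N-4}\,a_1^*a_2^*\sim L_z^{N-4}p_1^2p_2^2\qquad\text{for every }N\ge5 .$$

## 8 Conclusions

We studied the leading terms of integrals of arbitrary order for Hamiltonians separating in Cartesian coordinates. The results are as follows.

1. In classical mechanics the leading terms form one of three explicit algebras. This gives the exact order of the lowest third integral, and the list of doubly exotic potentials for each $N$.
2. For doubly exotic potentials the LCC allows powers of $L_z$ up to $N-4$, but the true bound is $N/3$. The classical family conjectured in [1] exists only for $N=5$ and $N=6$.
3. In quantum mechanics the leading term $L_z^{N-4}p_1^2p_2^2$ occurs for all $N\geq 5$ with potentials that are not of SW type. For $N\ge7$ both potentials must be Darboux transforms of SW potentials. They are thus built from solutions of linear equations, and this leading term produces no new transcendents.

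We have not determined the full algebra of leading terms in the quantum case. In particular, it remains open exactly which Darboux transforms admit the integral (1.2) for a given $N$.
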